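\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\I}{\mathscr I}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Op}{\mathsf{Op}}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Schatten-von Neumann properties in almost every calculus]
{Schatten-von Neumann properties in almost every pseudo-differential calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
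Let $\I_p$ be the Schatten-von Neumann class on $L^2(\rr n)$, and let
$\Op_Q(a)=\Op^w(e^{i\scal{QD}D/2}a)$ when $Q$ is a real symmetric
$2n\times 2n$ matrix. For $p>2$, a symbol needs $2n(1/2-1/p)$ derivatives in
$L^p$ to ensure that its Weyl operator is bounded. We prove that for
$\Op_Q(a)$ to belong to $\I_p$ for almost every $Q$, the critical number of
derivatives is exactly
$$
\max_{k=0,\dots ,n}k(p-3-k)/p .
$$
If $2\le p<4$ and $a\in L^p$, with no smoothness at all, then
$\Op_Q(a)\in\I_q$ for every $q>p$ and almost every $Q$, and $4$ cannot be
replaced by a larger number. We also prove that $\Op^w(a\circ G)$ is compact
for almost every linear map $G$ when $a\in L^p$ and $2\le p\le\sqrt{2n}$, and
that $\Op_t(a)\in\I_4$ for almost every $t\in\mathbf R$ when $a\in L^p$ and
$2\le p\le 12n/(6n-1)$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec0}
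%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is about the extent to which the size of a symbol decides the
Schatten-von Neumann properties of its operator. For $t\in\mathbf R$ and
$a\in\mathscr S'(\rr{2n})$, put
$$
\Op_t(a)f(x)=(2\pi)^{-n}\iint a((1-t)x+ty,\xi)f(y)e^{i\scal{x-y}\xi}\,dyd\xi ,
$$
and write $\Op^w=\Op_{1/2}$ for the Weyl quantization. Completing work of
H\"ormander \cite{Ho2}, Buzano and Nicola \cite{BN} and Toft \cite{To1},
Buzano and Toft \cite{BT} obtained the criterion
\begin{equation}\label{BT}
a\in L^p\qquad\Longleftrightarrow\qquad \Op_t(a)\in\I_p
\end{equation}
for symbols in a suitable H\"ormander class $S(m,g)$, provided that
$h_g^Nm\in L^p$ for some $N$. Here $h_g$ is the Planck function.

Without smoothness, \eqref{BT} holds for $p=2$ and breaks down as soon as
$p\ne2$. Simon \cite{Si} showed that for each $p>2$ there is an $a\in L^p$
whose Weyl operator is unbounded. Dually, for each $p<2$ there is a
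trace-class operator whose Weyl symbol is not in $L^p$. (See \cite{BCGT,Gi} for
other quantizations.) The known remedy is to impose regularity. If $H^p_s$ is
the Sobolev space $\eabs D^{-s}L^p$ and $2\le p<\infty$, then
\begin{equation}\label{fixed}
a\in H^p_s,\quad s>n(p-2)/p\qquad\Longrightarrow\qquad\Op^w(a)\in\I_p .
\end{equation}
This follows by interpolation from Boulkhemair's form of the
Calder\'on-Vaillancourt theorem (cf.\ \cite{Bo,Ar}), and the bound on $s$
cannot be lowered.

We show that a given symbol can be this bad only in exceptional calculi. The
calculi $\Op_t$ belong to the larger family
$$
\Op_Q(a)=\Op^w(e^{i\scal{QD}D/2}a),\qquad
\text{$Q$ a real symmetric $2n\times2n$ matrix.}
$$
The multipliers here are the Gauss transforms of \cite[Section 18.4]{Ho3}. The
family contains the matrix-parameterized calculi of \cite{To2}, and it
corresponds to the covariant metaplectic Wigner distributions of Cordero and
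Rodino \cite{CR}. In Section \ref{sec2} we prove that
\begin{equation}\tag*{(\ref{fixed})$'$}
a\in H^p_s,\quad s>\max_{k=0,\dots,n}\frac{k(p-3-k)}p\quad\Longrightarrow\quad
\Op_Q(a)\in\I_p\ \text{ for a.e. $Q$},
\end{equation}
and that this bound on $s$ is optimal for every $n$ and every $p\in[2,\infty)$.
(See Theorems \ref{main} and \ref{sharp}, which also treat pairs of exponents
$p\le q$.) Unlike the bound in \eqref{fixed}, it stays bounded as
$n\to\infty$, and it vanishes for $p\le4$. In that range no smoothness is
needed:
\begin{equation}\tag*{(\ref{BT})$'$}
a\in L^p,\quad 2\le p<4,\quad q>p\qquad\Longrightarrow\qquad
\Op_Q(a)\in\I_q\ \text{ for a.e. $Q$}.
\end{equation}
Conversely, if $4/3\le q<p\le2$ and $\Op_Q(a)\in\I_q$ for a set of $Q$ of
positive measure, then $a\in L^p$.

The same proof applies when we keep the Weyl quantization and vary the
symplectic form, that is, when we consider $\Op^w(a\circ G)$ for invertible
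linear maps $G$. It gives
\begin{equation}\label{introG}
a\in L^p,\quad 2\le p\le\sqrt{2n}\qquad\Longrightarrow\qquad
\Op^w(a\circ G)\ \text{ is compact for a.e. $G$},
\end{equation}
and we show that this fails for $p>4\sqrt n+1$.

The calculi $\Op_t$ form a null set among the $\Op_Q$, so they need a separate
argument. In Section \ref{sec3} we use a representation of
$\mathfrak{sl}_2(\mathbf R)$ to prove that
\begin{equation}\label{introt}
a\in L^p,\quad 2\le p\le 2+\frac2{6n-1}\qquad\Longrightarrow\qquad
\Op_t(a)\in\I_4\ \text{ for a.e. $t$}.
\end{equation}
For $p>2+1/n$, even boundedness fails. Thus the ranges in \eqref{introG} and
\eqref{introt} have the correct order in $n$. We do not determine their exact
endpoints.

We know of no earlier results of this kind. The average
$\int_0^1\Op_t(a)\,dt$, the Born-Jordan operator, has been studied for $L^p$
symbols with $p\le2$ (see \cite{Wa} and the references there). Here we average
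the norms and not the operators. Our estimates are non-commutative relatives of
the local smoothing estimates of Sogge \cite{So} and Rogers \cite{Ro}, with the
calculus in the role of time. The proof of Theorem \ref{main} follows the scheme
of Fefferman \cite{Fe} and C\'ordoba \cite{Co}, in which orthogonality at an
even exponent is combined with a count of wave packets. For Fourier restriction
to the underlying quadratic surface we refer to \cite{BL,Ob}. The operator
product adds a phase which moves each wave packet by an amount that depends on
the other frequencies, and the count has to be adapted to this.

The consequences for symbols in Lebesgue spaces are collected in Section
\ref{sec4}. The linear algebra is in Appendix \ref{app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first put the three families of calculi in a common form. We then recall
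some facts about Schatten-von Neumann norms, and express the even ones by wave
packets. Throughout, $d=2n$, $\eabs X=(1+|X|^2)^{1/2}$, $p'$ is the conjugate
exponent of $p$, and $\widehat a(Z)=\int a(X)e^{-i\scal XZ}\,dX$.

\subsection{Families of calculi}

Let $J(\eta,v)=(v,-\eta)$ for $\eta,v\in\rr n$. Every invertible real
antisymmetric $d\times d$ matrix $\theta$ can be written as $GJG^T$, and locally
$G$ can be chosen smoothly in $\theta$. For symmetric $Q$ we put
\begin{equation}\label{def}
\begin{aligned}
\Op_{Q,\theta}(a)&=\Op^w\bigl((e^{i\scal{QD}D/2}a)\circ G\bigr)\\
&=(2\pi)^{-d}\int\widehat a(Z)e^{i\scal{QZ}Z/2}U(Z)\,dZ .
\end{aligned}
\end{equation}
Here $U(Z)=\Op^w(e^{i\scal{G\,\cdot}Z})$ is unitary. For $a\in\mathscr S$,
\begin{equation}\label{weyl}
\begin{gathered}
U(Z)U(Z')=e^{i\scal{\theta Z}{Z'}/2}U(Z+Z'),\\
\Tr\Op_{Q,\theta}(a)=(2\pi)^{-n}|\det\theta|^{-1/2}\,\widehat a(0).
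\end{gathered}
\end{equation}
Another choice of $G$, or a translation of $a$, gives a unitarily equivalent
operator (see \cite[Section 18.5]{Ho3}).

We let $\M_0$ be the space of symmetric matrices, with $\Op_M=\Op_{M,J}$ for
$M\in\M_0$. We let $\M_1$ be the set of invertible antisymmetric matrices, with
$\Op_M=\Op_{0,M}$ for $M\in\M_1$. Both carry Lebesgue measure. Since
$G\mapsto GJG^T$ is a submersion, a statement about almost every $M\in\M_1$ is a
statement about $\Op^w(a\circ G)$ for almost every $G$. Finally, let
$\Phi(x,\xi)=\scal x\xi$. Then $\Op_t=\Op_{Q,J}$ with
$\scal{QZ}Z/2=(t-1/2)\Phi(Z)$.

\subsection{Schatten-von Neumann norms}

The norm $\nm T{\I_q}$ is the supremum of the $\ell^q$ norm of $(Tf_j,g_j)$ over
finite orthonormal sequences in $\mathscr S$ (cf.\ \cite{BT}). We give it the
value $+\infty$ when $T\notin\I_q$. Hence $\nm{\Op_{Q,\theta}(a)}{\I_q}$ is
lower semicontinuous in $(Q,\theta)$, and also with respect to convergence of
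$a$ in $\mathscr S'$. With constants which are locally uniform in $\theta$,
\begin{gather}
\nm{\Op_{Q,\theta}(a)}{\I_2}\asymp\nm a{L^2},\qquad
\nm{\Op_{0,\theta}(a)}{\I_1}\le C\sum_{|\alpha|\le d+1}\nm{\partial^\alpha a}{L^1},
\label{basic}\\
|(a,b)|\le C\nm{\Op_{Q,\theta}(a)}{\I_q}\nm{\Op_{Q,\theta}(b)}{\I_{q'}},
\qquad a\in\mathscr S',\ b\in\mathscr S. \label{pair}
\end{gather}
See \cite{BT} and \cite[Chapter 9]{DS}.

\subsection{Wave packets and traces}

Fix a real $\psi\in C_0^\infty((-1,1)^d)$ with
$\sum_{\zeta\in\zz d}\psi(Z-\zeta)^2=1$. For $X,\zeta\in\zz d$, define
$\fy_{X,\zeta}$ by
$\widehat\fy_{X,\zeta}(Z)=\psi(Z-\zeta)e^{-i\scal XZ}$. Let $a\in L^p$ with
$2\le p<\infty$. Expansion in Fourier series gives
\begin{equation}\label{exp}
a=\sum_{X,\zeta}c(X,\zeta)\fy_{X,\zeta}
\end{equation}
in $\mathscr S'$, with $c(X,\zeta)=(\psi(D-\zeta)a)(X)$. To any array $c$ we
attach the function
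$$
m_c(X)=\Bigl(\sum_\zeta|c(X,\zeta)|^2\Bigr)^{1/2}.
$$
For the coefficients above, Parseval's formula and the Cauchy-Schwarz inequality
give $m_c^2\le C|a|^2*\eabs\cdot^{-d-1}$. Therefore
\begin{equation}\label{env}
\nm{m_c}{\ell^p}\le C\nm a{L^p}.
\end{equation}
In the other direction, every sum \eqref{exp} satisfies
$\nm a{L^2}\le C\nm{m_c}{\ell^2}$.

Let $q$ be even, let $\ep_j=(-1)^{j-1}$, and let $H$ be the space of all
$(Z_1,\dots,Z_q)$ in $(\rr d)^q$ with $\sum\ep_jZ_j=0$. If $a_j\in\mathscr S$
and $T_j=\Op_{Q,\theta}(a_j)$, then \eqref{def} and \eqref{weyl} give
\begin{multline}\label{trace}
\Tr(T_1T_2^*\cdots T_{q-1}T_q^*)\\
=C|\det\theta|^{-1/2}\int_H\widehat a_1(Z_1)\overline{\widehat a_2(Z_2)}\cdots
\widehat a_{q-1}(Z_{q-1})\overline{\widehat a_q(Z_q)}\,e^{i\Psi(Z)}\,dZ,
\end{multline}
where $C>0$ depends only on $n$ and $q$, and
\begin{equation}\label{phase}
\Psi(Z)=\frac12\sum_j\ep_j\scal{QZ_j}{Z_j}
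+\frac12\sum_{j<l}\ep_j\ep_l\scal{\theta Z_j}{Z_l}.
\end{equation}

\begin{lemma}\label{packets}
Let $K$ be the integral in \eqref{trace} with $a_j=\fy_{X_j,\zeta_j}$, and put
$$
\Delta=\max_{j<q}
\bigl|X_{j+1}-X_j-(Q-\ep_j\theta/2)(\zeta_{j+1}-\zeta_j)\bigr|.
$$
Then $|K|\le C_N(1+|Q|+|\theta|)^N\eabs\Delta^{-N}$ for every $N$.
\end{lemma}

\begin{proof}
Adding the same vector $Y$ to $Z_j$ and $Z_{j+1}$ preserves $H$. It changes the
total phase $\Psi(Z)-\sum\ep_l\scal{X_l}{Z_l}$ by
$$
\ep_j\scal{X_{j+1}-X_j-(Q-\ep_j\theta/2)(Z_{j+1}-Z_j)}Y,
$$
which is linear in $Y$. Integrate by parts in $Y$, and use that
$|Z_l-\zeta_l|\le\sqrt d$ on the support of the integrand.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary and sufficient conditions for Schatten-von Neumann
properties in almost every calculus}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sufficient conditions}

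We treat the families $\M_0$ and $\M_1$ together. For $\kappa\in\{0,1\}$ and
$q\ge2$, put
$$
\gamma_\kappa(q)=\max_{k=0,\dots,n}k(q-3+2\kappa-k).
$$
This function is affine between consecutive even integers, and
\begin{equation}\label{values}
\gamma_\kappa(2r+2)=r(r-1+2\kappa),\qquad r=0,\dots,n-\kappa .
\end{equation}
It has slope $n$ for $q\ge2(n-\kappa)+2$.

\begin{thm}\label{main}
Let $\kappa\in\{0,1\}$, $2\le p\le q<\infty$ and $s\ge0$, and suppose that
\begin{equation}\label{cond}
s+2n\Bigl(\frac1p-\frac1q\Bigr)>\frac{\gamma_\kappa(q)}q .
\end{equation}
\begin{enumerate}
\item For every compact set $\Omega\subset\M_\kappa$ there is a constant $C$
such that
\begin{equation}\label{est}
\Bigl(\int_\Omega\nm{\Op_M(a)}{\I_q}^q\,dM\Bigr)^{1/q}\le C\nm a{H^p_s}.
\end{equation}
In particular, if $a\in H^p_s$, then $\Op_M(a)\in\I_q$ for almost every $M$.

\item If $a\in\mathscr S'$ and $\Op_M(a)\in\I_{q'}$ for all $M$ in a subset of
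$\M_\kappa$ of positive measure, then $a\in H^{p'}_{-s}$.
\end{enumerate}
\end{thm}

The theorem will be deduced from an estimate for special symbols. Let
$\rho,V\ge1$. We call $a$ a \emph{$(\rho,V)$-symbol} if it is a sum
\eqref{exp} such that $c(X,\zeta)=0$ for $|\zeta|>\rho$, $m_c\le1$, and $m_c$ is
supported in a set $E\subset\zz d$ with at most $V$ points. We write
$$
\mu=\min(\rho,V^{1/d}).
$$

\begin{prop}\label{even}
Let $1\le r\le n-\kappa$ and $q=2r+2$, and let $\Omega\subset\M_\kappa$ be
compact. There is a constant $C$, independent of $\rho$ and $V$, such that every
$(\rho,V)$-symbol satisfies
$$
\int_\Omega\nm{\Op_M(a)}{\I_q}^q\,dM\le CV\mu^{r(r-1+2\kappa)}\log(2\mu).
$$
\end{prop}

For large $q$ we combine this with a bound which involves no averaging. It is a
form of the estimates in \cite{Bo}.

\begin{lemma}\label{opnorm}
If $a$ is a $(\rho,V)$-symbol, then $\nm{\Op_M(a)}{\I_\infty}\le C\mu^n$,
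uniformly for $M$ in compact subsets of $\M_\kappa$.
\end{lemma}

\begin{proof}
The Hilbert-Schmidt norm gives the bound $CV^{1/2}$. For the bound $C\rho^n$,
split the operator into pieces $T_k$, $k\in\zz d$, according to the cube
$\rho(k+[0,1)^d)$ which contains $X$. Then $\nm{T_k}{\I_2}\le C\rho^n$. If
$|k-l|$ exceeds a suitable constant, Lemma \ref{packets} with $q=4$ gives
$$
\nm{T_kT_l^*}{\I_2}^2+\nm{T_k^*T_l}{\I_2}^2\le C_N\rho^{8d}(\rho|k-l|)^{-N}.
$$
The Cotlar-Stein lemma now applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{even}]
We use the forms $\omega_\kappa$ and the sets $\G_I$ of isotropic subspaces of
$\rr q$ from Appendix \ref{app}. A $q$-tuple of vectors in $\rr d$ is regarded
as a $d\times q$ matrix, whose \emph{rows} belong to $\rr q$.

\smallskip
\emph{Step 1. Orthogonality.} On the space of all symmetric ($\kappa=0$) or
antisymmetric ($\kappa=1$) matrices, choose a Schwartz function $\chi\ge0$ such
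that $\chi\ge1$ on $\Omega$ and $\widehat\chi$ is supported in a small ball
around the origin. For almost every $M$, the integral in \eqref{trace} with all
$a_j=a$ is non-negative. It therefore suffices to estimate its integral against
$\chi(M)\,dM$. Insert \eqref{exp}, which gives a finite sum over tuples
$(X_j,\zeta_j)_{j=1}^q$.

Let $z^1,\dots,z^d$ be the rows of $Z\in H$. By \eqref{phase}, $\Psi$ is affine
in $M$, and the coefficients of its linear part are a fixed non-zero multiple of
$\omega_\kappa(z^\alpha,z^\beta)$. Hence a tuple contributes zero unless there is
a $Z\in H$ with $|Z_j-\zeta_j|\le\sqrt d$ and
$|\omega_\kappa(z^\alpha,z^\beta)|\le1$ for all $j,\alpha,\beta$. In that case,
Lemmas \ref{stable} and \ref{bases} give a partition
$\{1,\dots,q\}=I\cup I'$ and a subspace $\Lambda\in\G_I\cap\G_{I'}$ which lies at
bounded distance from every row of $(\zeta_j)$.

To the remaining tuples we apply Lemma \ref{packets} and the inequalities
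\begin{gather*}
2\prod_{j=1}^q|c(X_j,\zeta_j)|\le
\prod_{j\in I}|c(X_j,\zeta_j)|^2+\prod_{j\in I'}|c(X_j,\zeta_j)|^2,\\
\chi(M)\eabs M^N\eabs\Delta^{-N}\le
C_N\sum_{R=1,2,4,\dots}R^{-N}\,\mathbf 1_{\{|M|\le R,\ \Delta\le R\}}.
\end{gather*}
It is thus enough to estimate, for fixed $I$ and $R$,
\begin{equation}\label{S}
\int_{|M|\le R}\ \sum\ \prod_{j\in I}|c(X_j,\zeta_j)|^2\,dM .
\end{equation}
The sum is over the tuples such that $X_j\in E$ and $|\zeta_j|\le\rho$ for all
$j$, $\Delta\le R$, and the rows of $(\zeta_j)$ lie at bounded distance from some
$\Lambda\in\G_I$. Since $N$ is arbitrary, we may lose a fixed power of $R$. In
the rest of the proof, the constants in $O(\cdot)$ and $\lesssim$ are allowed to
grow like such a power.

\smallskip
\emph{Step 2. Classification of the tuples.} Write $I=\{j_0,\dots,j_r\}$ and
$w_i=\zeta_{j_i}-\zeta_{j_0}$. Let $g_i$ be the component of $w_i$ orthogonal to
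$w_1,\dots,w_{i-1}$. We choose $j_1,j_2,\dots$ in turn so that $|g_i|$ is
maximal at each step. Then $|g_1|\ge\dots\ge|g_r|$, and $w_i-g_i$ is a
combination of $g_1,\dots,g_{i-1}$ with coefficients in $[-1,1]$. Let $L_i$ be
the least of the numbers $1,2,4,\dots$ such that $|g_i|\le L_i$. Then
$4\rho\ge L_1\ge\dots\ge L_r$.

We construct vectors $y_i$ and bounded numbers
$\tau_{li}\in(L_i/L_l)\mathbf Z$, $l<i$, such that
\begin{equation}\label{y}
w_i=y_i+\sum_{l<i}\tau_{li}y_l,\qquad y_i=g_i+\sum_{l<i}O(L_i/L_l)\,g_l .
\end{equation}
Once $y_1,\dots,y_{i-1}$ are chosen, we have $w_i-g_i=\sum_{l<i}t_{li}y_l$ with
bounded $t_{li}$. Round $t_{li}$ to a number $\tau_{li}$ in
$(L_i/L_l)\mathbf Z$, and define $y_i$ by the first identity. The second identity
follows, and in particular $|y_i|\lesssim L_i$. We put $\tau_{ii}=1$, and
$\tau_{li}=0$ for $l>i$.

Let $v_l(\Lambda)\in\Lambda$ be the vector whose coordinate is $0$ at $j_0$ and
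$\tau_{li}$ at $j_i$. The tuple
$(\zeta_{j_0}+\sum_lv_l(\Lambda)_jy_l)_j$ has its rows in $\Lambda$, and it
agrees with $(\zeta_j)$ for $j\in I$. Since $\Lambda\in\G_I$, the two tuples
differ by $O(1)$. This remains true if each $v_l(\Lambda)$ is changed by
$O(1/L_l)$. Hence we may replace $\Lambda$ by a member of the finite set in
Lemma \ref{net}. With $v_l=v_l(\Lambda)$ for that member,
\begin{equation}\label{zeta}
\zeta_j=\zeta_{j_0}+\sum_{l=1}^rv_{l,j}\,y_l+O(1),\qquad j=1,\dots,q .
\end{equation}

We sort the tuples into classes according to the ordering of $I$, the numbers
$L_l$ and $\tau_{li}$, and the member $\Lambda$. For given $L_1,\dots,L_r$, the
number of classes is
\begin{equation}\label{classes}
\lesssim\prod_{l<i}\frac{L_l}{L_i}\cdot\prod_lL_l^{r-l+\kappa}
=\prod_lL_l^{2r-3l+1+\kappa}.
\end{equation}
Within a class, the vectors $v_l$ are fixed, and $y_i$ is a fixed linear function
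of $\zeta_{j_0},\dots,\zeta_{j_i}$.

\smallskip
\emph{Step 3. The contribution of one class.} We claim that a class contributes
\begin{equation}\label{one}
\lesssim V\prod_{l=1}^rL_l^{l-1+\kappa-d}\min(L_l^d,V)
\end{equation}
to \eqref{S}. First note that for any $b_1,\dots,b_r\in\rr d$,
\begin{equation}\label{meas}
\bigl|\{M\,;\ |M|\le R,\ My_l=b_l+O(1)\text{ for all }l\}\bigr|
\lesssim\prod_lL_l^{l-1+\kappa-d}.
\end{equation}
Indeed, by \eqref{y} the conditions confine each $Mg_l$ to a ball of radius
$O(1)$. Take an orthonormal basis $f_1,\dots,f_d$ with $g_l=|g_l|f_l$ for
$l\le r$. Then each of the $d-l+1-\kappa$ independent entries
$\scal{Mf_l}{f_m}$, $m\ge l+\kappa$, is confined to an interval of length
$O(1/L_l)$.

Define $\Gamma:\rr q\to\rr q$ by $(\Gamma z)_{j_0}=0$ and
$(\Gamma z)_{j+1}-(\Gamma z)_j=-\ep_j(z_{j+1}-z_j)/2$. Its kernel consists of the
constant vectors. The condition $\Delta\le R$ and \eqref{zeta} give
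\begin{equation}\label{X}
X_j-X_{j_0}=\sum_{l=1}^r
\bigl(v_{l,j}\,Qy_l+(\Gamma v_l)_j\,\theta y_l\bigr)+O(1).
\end{equation}
By \eqref{zeta} and \eqref{X}, for fixed $M$ the entries $(X_j,\zeta_j)$ with
$j\in I$ leave only $O(1)$ choices for the other entries.

\smallskip
Suppose first that $\kappa=0$, so that $M=Q$ and $\theta=J$. Define
$U_1,\dots,U_r\in\rr d$ by the triangular system
$X_{j_i}-X_{j_0}=\sum_{l\le i}\tau_{li}U_l$. Taking $j=j_1,\dots,j_r$ in
\eqref{X}, we obtain
\begin{equation}\label{U}
U_i=Qy_i+\sum_{l=1}^r\beta_{li}Jy_l+O(1),
\end{equation}
with bounded numbers $\beta_{li}$ which depend only on the class. When the
entries with $j\in I$ are fixed, \eqref{U} confines $Q$ to a set as in
\eqref{meas}.

Moreover, $Qy_i$ and the terms with $l\ge i$ in \eqref{U} are $O(L_i)$. Hence
$X_{j_i}$ lies in a ball of radius $O(L_i)$, whose center is determined by the
pairs $(X_{j_l},\zeta_{j_l})$ with $l<i$. We may therefore sum successively over
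$(X_{j_r},\zeta_{j_r}),\dots,(X_{j_0},\zeta_{j_0})$. Since $m_c\le\mathbf 1_E$,
the sum over $(X_{j_i},\zeta_{j_i})$ is $\lesssim\min(L_i^d,V)$ for $i\ge1$, and
the last sum is at most $V$. This proves \eqref{one}.

\smallskip
Suppose next that $\kappa=1$, so that $Q=0$ and $M=\theta$. By \eqref{X}, the
tuple $(X_j)$ belongs to the set $\mathcal X$ of those elements of $E^q$ which
can be written as
$$
X_j=X_{j_0}+\sum_l(\Gamma v_l)_jU_l+O(1),\qquad
U_l\in\zz d,\quad|U_l|\lesssim L_l .
$$
The vectors $v_l$ are uniformly linearly independent and vanish at $j_0$. Hence
the vectors $\Gamma v_l$ are uniformly linearly independent as well.

Let $k$ be the number of $l$ with $L_l^d>V$. Some $k\times k$ minor of
$(\Gamma v_1,\dots,\Gamma v_k)$ is bounded away from zero. Thus an element of
$\mathcal X$ is determined, up to $O(1)$ choices, by $X_{j_0}$, by
$U_{k+1},\dots,U_r$, and by the $k$ points $X_j\in E$ which correspond to that
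minor. This gives
$$
\#\mathcal X\lesssim V\prod_l\min(L_l^d,V).
$$
For fixed $(X_j)\in\mathcal X$, \eqref{X} determines each $\theta y_l$ up to
$O(1)$. So \eqref{meas} applies for every choice of $(\zeta_j)_{j\in I}$. The sum
of $\prod_{j\in I}|c(X_j,\zeta_j)|^2$ over these choices is at most $1$, and
\eqref{one} follows again.

\smallskip
\emph{Step 4. Summation.} By \eqref{classes} and \eqref{one}, the quantity
\eqref{S} is
$$
\lesssim V\prod_{l=1}^r\ \sum_{L}L^{2(r-l+\kappa)}\min(1,VL^{-d}),
$$
where $L$ runs over the powers of two in $[1,4\rho]$. Since $r\le n-\kappa$, each
exponent $2(r-l+\kappa)$ is smaller than $d$. The sum is therefore
$O(\mu^{2(r-l+\kappa)})$ when the exponent is positive, and $O(\log2\mu)$ when it
is zero. The latter occurs for at most one $l$. The exponents add up to
$r(r-1+2\kappa)$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
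Denote the left-hand side of \eqref{est} by $N_q(a)$, and let $a$ be a
$(\rho,V)$-symbol. We have $N_2(a)^2\le CV$, and $q\mapsto\log N_q(a)^q$ is
convex. Proposition \ref{even} and \eqref{values} therefore give
\begin{equation}\label{restr}
N_q(a)\le CV^{1/q}\mu^\lambda\qquad\text{whenever }\lambda>\gamma_\kappa(q)/q,
\end{equation}
for $2\le q\le2(n-\kappa)+2$. Lemma \ref{opnorm} extends \eqref{restr} to all
finite $q\ge2$.

We next show that \eqref{cond} implies
\begin{equation}\label{strong}
N_q(a)\le C\rho^s\nm{m_c}{\ell^p}
\end{equation}
for every finite sum \eqref{exp} with $|\zeta|\le\rho$.

If $p<q$, choose $\alpha\ge0$ with $\alpha<d(1/p-1/q)$ and
$s+\alpha>\gamma_\kappa(q)/q$. Arrange the points $X$ by decreasing $m_c(X)$, and
group them into consecutive blocks of $2^k$ points, $k\ge0$. On block $k$ we have
$m_c\le2^{-k/p}\nm{m_c}{\ell^p}$. By \eqref{restr}, that block contributes at
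most $C\rho^s2^{k(1/q+\alpha/d-1/p)}\nm{m_c}{\ell^p}$, which is summable in $k$.

If $p=q=2$, then \eqref{strong} is clear. If $p=q>2$, choose $2<q_0<q<q_1$ with
$s>\gamma_\kappa(q_i)/q_i$. Fix the unit vectors $c(X,\cdot)/m_c(X)$, and regard
$\Op_M(a)$ as a linear function of the scalar sequence which multiplies them. By
\eqref{restr}, this function maps the Lorentz space $\ell^{q_i,1}$ to
$L^{q_i}(\Omega;\I_{q_i})$ with norm $O(\rho^s)$. The target spaces are
non-commutative $L^{q_i}$ spaces, and real interpolation (see \cite{PX}) gives
\eqref{strong}.

If $s=0$, then \eqref{est} follows from \eqref{strong}, \eqref{env}, lower
semicontinuity and Fatou's lemma. If $s>0$, we apply the same argument, with a
slightly smaller $s$, to each Littlewood-Paley piece of $a$, and sum. This proves
(1).

In (2), there is a compact set $\Omega$ of positive measure on which
$\nm{\Op_M(a)}{\I_{q'}}$ is bounded. Integrating \eqref{pair} over $\Omega$, we
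get $|(a,b)|\le CN_q(b)\le C'\nm b{H^p_s}$ for all $b\in\mathscr S$. Hence
$a\in H^{p'}_{-s}$.
\end{proof}

\subsection{Necessary conditions}

For the calculi $\Op_Q$, the condition \eqref{cond} is optimal apart from the
case of equality.

\begin{thm}\label{sharp}
Let $\kappa=0$, $2\le p\le q<\infty$ and $s\ge0$.
\begin{enumerate}
\item If $s+2n(1/p-1/q)<\gamma_0(q)/q$, then \eqref{est} fails for every compact
set $\Omega$ of positive measure.

\item If $s<\gamma_0(p)/p$, then there is an $a\in H^p_s$ such that
$\Op_Q(a)\notin\I_p$ for almost every $Q$.
\end{enumerate}
\end{thm}

We construct examples for all three families at once. In each of the following
cases, $\mathcal O$ is an open set of full measure in the parameter space, and $M$
denotes the parameter.
\begin{itemize}
\item[(a)] The family is $\M_0$, $1\le k\le n$ and $\nu=k(k+1)$. The set
$\mathcal O$ consists of the $Q$ whose upper left $k\times k$ block $Q'$ is
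invertible.

\item[(b)] The family is $\M_1$, $1\le k\le n$ and $\nu=k(2k-1)$. The set
$\mathcal O$ consists of the $\theta$ whose upper left $2k\times2k$ block
$\theta'$ is invertible.

\item[(c)] The family is $\Op_t$, $k=n$, $\nu=1$ and
$\mathcal O=\mathbf R\setminus\{0,1\}$.
\end{itemize}

\begin{prop}\label{counter}
In any of the cases {\rm(a)--(c)}, let $2\le p<\infty$, $2\le q\le\infty$ and
$s\ge0$ satisfy
\begin{equation}\label{bad}
s+\frac{d+\nu}p<k+\frac{d-2k}q .
\end{equation}
Then there is an $a\in H^p_s$ such that $\Op_M(a)\notin\I_q$ for every
$M\in\mathcal O$.
\end{prop}

Both results rest on the next lemma.

\begin{lemma}\label{examples}
In any of the cases {\rm(a)--(c)}, each point of $\mathcal O$ has a compact
neighborhood $\Omega$ with the following property. For every $\rho\ge1$, the set
$\Omega$ is a disjoint union of $O(\rho^\nu)$ Borel sets $\Omega_i$. There are
$b_i\in\mathscr S$, and a bounded family $(f_M)_{M\in\Omega}$ in $\mathscr S$,
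such that for $M\in\Omega_i$,
$$
\nm{b_i}{H^p_s}\le C\rho^{s+d/p},\qquad
\nm{\Op_M(f_M)}{\I_{q'}}\le C,\qquad
|(b_i,f_M)|\ge C^{-1}\rho^{k+(d-2k)/q}.
$$
Here $2\le p<\infty$, $2\le q\le\infty$ and $s\ge0$ are fixed, and $C$ is
independent of $\rho$.
\end{lemma}

\begin{proof}
We shall find $b_i$ with the first property, together with symbols $F_M$ such
that
\begin{equation}\label{test}
|(b_i,F_M)|\ge C^{-1}\rho^d,\quad \nm{F_M}{L^2}\le C\rho^{d/2},\quad
\nm{\Op_M(F_M)}{\I_1}\le C\rho^{d-k}.
\end{equation}
By H\"older's inequality between $\I_1$ and $\I_2$, we may then take
$f_M=\rho^{k+(d-2k)/q-d}F_M$.

\smallskip
In case (a), write $X=(X',X'')$ with $X'=(x_1,\dots,x_k)$. Choose the $\Omega_i$
so that $|Q'-Q_i'|\le\rho^{-2}$ on $\Omega_i$, for some $Q_i\in\Omega$. Fix
$F\ne0$ with $\widehat F\in C_0^\infty$, and for $Q\in\Omega_i$ put
$$
b_i=F_Q=e^{-i\scal{Q_i'D'}{D'}/2}\bigl(\rho^kF(\rho X',X''/\rho)\bigr).
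$$
Then $\nm{b_i}{L^2}=\rho^{d/2}\nm F{L^2}$. The dispersive estimate gives
$\nm{b_i}{L^\infty}\le C$, and $\widehat b_i$ is supported where
$|Z|\le C\rho$. This proves the Sobolev bound.

The Weyl symbol of $\Op_Q(b_i)$ is $\rho^k\widetilde F(\rho X',X''/\rho)$. Here
$\widetilde F$ is obtained from $F$ by a Gauss transform with bounded
coefficients, so it stays in a bounded subset of $\mathscr S$. A symplectic
dilation removes $\rho$ from the variables $x_j,\xi_j$ with $j\le k$. Then
\eqref{basic} bounds the trace norm by $C\rho^k\rho^{d-2k}$.

\smallskip
For (b) and (c), we first work in $\rr{2k}$, with a calculus $M=(Q,\theta)$ for
which $A=Q-\theta/2$ is invertible. Let $w_M\in\mathscr S$ be the symbol of the
projection onto a fixed Gaussian. Locally it depends smoothly on $M$. Put
$$
h_M(X)=\sum_{Y\in\ell\zz{2k},\ |Y|\le\rho}w_M(X-Y)\,e^{i\scal{A^{-1}Y}{X-Y}},
$$
where $\ell$ is a large constant. By \eqref{def} and \eqref{weyl}, the operator of
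each term is a scalar multiple of $U(A^{-1}Y)\Op_M(w_M)$. Hence $\Op_M(h_M)$ has
rank at most one. If $\ell$ is large enough, the terms are almost orthogonal, and
$$
\nm{\Op_M(h_M)}{\I_1}\asymp\nm{h_M}{L^2}\asymp\rho^k .
$$
Furthermore, for all $\alpha$ and $N$,
\begin{equation}\label{h}
|\partial^\alpha h_M|\le C\rho^{|\alpha|}\eabs{X/\rho}^{-N},\qquad
|h_M-h_{M_0}|\le C\rho|M-M_0|\eabs{X/\rho}^{-N}.
\end{equation}

In case (c), $A$ is invertible when $t\ne0,1$. Take intervals $\Omega_i\ni t_i$ of
length at most $c/\rho$, with $c$ small, and let $b_i=h_{t_i}$ and $F_t=h_t$. The
required bounds follow from \eqref{h}.

In case (b), write $X=(X',X'')$ with $X'\in\rr{2k}$, and let $\theta_{21}$ be the
lower left block of $\theta$. Choose the $\Omega_i$ so that
$|\theta'-\theta_i'|\le c/\rho$ on $\Omega_i$, for some $\theta_i\in\Omega$. Put
$\widetilde X''=X''-\theta_{21}(\theta')^{-1}X'$ and
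$$
b_i(X)=h_{\theta_i'}(X')e^{-|X''|^2/\rho^2},\qquad
F_\theta(X)=h_{\theta'}(X')e^{-|\widetilde X''|^2/\rho^2}.
$$
In the coordinates $(X',\widetilde X'')$, the matrix $\theta$ is block diagonal
with first block $\theta'$. So $\Op_\theta(F_\theta)$ is unitarily equivalent to a
tensor product, of trace norm $O(\rho^k\rho^{d-2k})$. The integral over $X''$ of
the product of the two Gaussians is positive and $O(\rho^{d-2k})$, and it has
exactly this order when $|X'|=O(\rho)$. Hence \eqref{h} gives \eqref{test} for
small $c$, as well as the Sobolev bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Choose $\lambda$ strictly between the two sides of \eqref{bad}. Cover $\mathcal O$
by countably many sets $\Omega$ as in Lemma \ref{examples}. Let $(a_j)$ enumerate
the functions $\eta_\Omega\rho^{-\lambda}b_i$, for all these $\Omega$, all
$\rho=1,2,4,\dots$ and all $i$. Since $\nu+p(s+d/p-\lambda)<0$, the constants
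$\eta_\Omega>0$ can be chosen so that $\sum\nm{a_j}{H^p_s}^p<\infty$. Let
$\mathcal F_j$ be the set of test symbols $f_M$, $M\in\Omega_i$, attached to
$a_j$. It is bounded in $\mathscr S$.

Put $a=\sum a_j(\cdot-X_j)$, where $X_j\to\infty$ rapidly. If the growth is fast
enough, the translates of $\eabs D^sa_j$ have disjoint supports up to errors which
are summable in $L^p$. Thus $a\in H^p_s$. We can also arrange that
$$
|(a_j(\cdot-X_j),f(\cdot-X_l))|\le2^{-\max(j,l)},\qquad
f\in\mathcal F_l,\quad j\ne l .
$$
Now fix $M\in\Omega$. For each $\rho$, a translate $f$ of the corresponding $f_M$
satisfies
$$
\nm{\Op_M(f)}{\I_{q'}}\le C,\qquad
|(a,f)|\ge C^{-1}\eta_\Omega\,\rho^{k+(d-2k)/q-\lambda}-2 .
$$
Letting $\rho\to\infty$ in \eqref{pair}, we conclude that $\Op_M(a)\notin\I_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In case (a) with $q=p$, the condition \eqref{bad} reads $s<k(p-3-k)/p$. This
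gives (2).

For (1), fix $k\ge1$. The given set meets some neighborhood from Lemma
\ref{examples} in positive measure. For each $\rho$ it therefore meets some
$\Omega_i$ in measure at least $c\rho^{-k(k+1)}$. If \eqref{est} holds, we apply
it to $b_i$, use \eqref{pair}, and let $\rho\to\infty$. This gives
$$
s+\frac dp\ge k+\frac{d-2k-k(k+1)}q=\frac{d+k(q-3-k)}q
$$
for every $k\ge1$, contrary to the hypothesis.
\end{proof}

\begin{rem}
Lemma \ref{examples} with $k=n$ shows that the exceptional set in Theorem
\ref{main} must depend on $a$. Indeed, for a fixed $M\in\mathcal O$, the inclusion
$\Op_M(H^p_s)\subseteq\I_\infty$ forces $s\ge n(p-2)/p$, by the closed graph
theorem.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further sufficient conditions for the calculi $\Op_t$}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that a single parameter is enough to get past $p=2$.

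\begin{thm}\label{tthm}
Let $\Omega\subset\mathbf R$ be a bounded interval, and let
$2\le p\le12n/(6n-1)$. Then
\begin{equation}\label{test4}
\Bigl(\int_\Omega\nm{\Op_t(a)}{\I_4}^4\,dt\Bigr)^{1/4}\le C\nm a{L^p}.
\end{equation}
Moreover, if $a\in\mathscr S'$ and $\Op_t(a)\in\I_{4/3}$ for a set of $t$ of
positive measure, then $a\in L^{p'}$.
\end{thm}

The proof uses the rescaled symplectic Fourier transform
$$
\mathscr Ff(Z')=(8\pi)^{-n}\int e^{-i\scal{JZ}{Z'}/4}f(Z)\,dZ .
$$
It is unitary and self-adjoint on $L^2(\rr d)$. Since $\Phi\circ J=-\Phi$, we have
$\mathscr F\Phi=-16\Phi(D)\mathscr F$. Hence the self-adjoint operators
$$
S_\tau=e^{-i\tau\Phi/2}\,\mathscr F\,e^{i\tau\Phi/2},\qquad\tau\in\mathbf R,
$$
satisfy $S_\tau=e^{-i\tau\Phi/2}e^{-8i\tau\Phi(D)}\mathscr F$.

\begin{lemma}\label{smooth}
If $\chi\in C_0^\infty(\mathbf R)$ is real and $S=\int\chi(\tau)S_\tau\,d\tau$,
then
$$
S\le C\eabs{\Phi(D)}^{-1/3}.
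$$
\end{lemma}

We shall use the following theorem of Melrose and Taylor \cite{MT}. Suppose that
both projections of a homogeneous canonical relation have at most Whitney folds as
singularities. Then an associated Fourier integral operator of order $m$ maps
$L^2_{\rm comp}$ to the $L^2$ Sobolev space $H^{-m-1/6}_{\rm loc}$. Its use for
averages over curves in groups is discussed in \cite{GS}.

\begin{proof}
The operators $N_+=-i\Phi/2$ and $N_-=-8i\Phi(D)$ generate a Lie algebra
isomorphic to $\mathfrak{sl}_2(\mathbf R)$, with basis $N_+$, $N_-$ and
$[N_+,N_-]$. The bracket $[N_\pm,[N_+,N_-]]$ is a non-zero multiple of $N_\pm$. Let
$\mathbf G$ be the corresponding connected subgroup of the metaplectic group, and
let $\pi$ be its unitary representation on $L^2(\rr d)$. With
$g_\tau=\exp(\tau N_+)\exp(\tau N_-)$, we have $S_\tau=\pi(g_\tau)\mathscr F$.

For functions $F$ on $\mathbf G$, put
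$$
AF(g)=\int F(gg_\tau)\chi(\tau)\,d\tau .
$$
The velocities
\begin{align*}
\dot g_\tau g_\tau^{-1}&=N_++N_-+\tau[N_+,N_-]
+\tfrac12\tau^2[N_+,[N_+,N_-]],\\
g_\tau^{-1}\dot g_\tau&=N_++N_-+\tau[N_+,N_-]
-\tfrac12\tau^2[N_-,[N_+,N_-]]
\end{align*}
are quadratic polynomials whose three coefficients form a basis of the Lie
algebra. In particular they never vanish. After a partition of unity in $\tau$,
the operator $A$ is therefore a finite sum of properly supported Fourier integral
operators of order $-1/2$.

Trivialize $T^*\mathbf G$ by left translations. Each of the two projections of the
canonical relation is then the map $(g,\eta,\tau)\mapsto(g,\eta)$, restricted to a
hypersurface $P_\eta(\tau)=0$. Here $\eta\ne0$, and $P_\eta(\tau)$ is the pairing
of $\eta$ with one of the two velocities. Thus $P_\eta$ is a non-zero polynomial of
degree at most two. Its zeros are at most double, so both projections have at most
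folds. Hence $A$ maps $L^2_{\rm loc}$ to $H^{1/3}_{\rm loc}$. By expansion in an
orthonormal basis, the same holds for functions with values in a Hilbert space.

Apply this to $F(g)=\pi(g)\mathscr Ff$, for which $AF(g)=\pi(g)Sf$. In local
coordinates which straighten the left invariant vector field $N_-$, the $H^{1/3}$
norm controls the differences along its flow. For a small $u_0>0$ we obtain
$$
\int_0^{u_0}\nm{(e^{-8iu\Phi(D)}-1)Sf}{L^2}^2\,u^{-5/3}\,du\le C\nm f{L^2}^2 .
$$
By Plancherel's theorem, $\eabs{\Phi(D)}^{1/3}S$ is bounded. Hence
$S^2=SS^*\le C^2\eabs{\Phi(D)}^{-2/3}$. Since the square root is operator monotone,
$S\le|S|\le C\eabs{\Phi(D)}^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tthm}]
By lower semicontinuity, it suffices to prove \eqref{test4} for $a\in\mathscr S$.
In \eqref{trace} with $q=4$, put
$$
Z_1=Y+Z/2,\quad Z_2=Y+Z'/2,\quad Z_3=Y-Z/2,\quad Z_4=Y-Z'/2,
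$$
and let $\tau=t-1/2$. Then
$\Psi=\tau(\Phi(Z)-\Phi(Z'))/2-\scal{JZ}{Z'}/4$. Consequently
$$
\nm{\Op_t(a)}{\I_4}^4=C\int(S_\tau f_Y,f_Y)\,dY,\qquad
f_Y(Z)=\widehat a(Y+Z/2)\,\widehat a(Y-Z/2).
$$
As a function of $(Y,Z)$, $f_Y(Z)$ is the Fourier transform of $a(X)a(X')$ in the
variables $X+X'$ and $(X-X')/2$, up to a constant. Lemma \ref{smooth}, with a
suitable $\chi\ge0$, and Plancherel's theorem now give
\begin{equation}\label{weight}
\int_\Omega\nm{\Op_t(a)}{\I_4}^4\,dt\le
C\iint\frac{|a(X)|^2|a(X')|^2}{\eabs{\Phi(X-X')}^{1/3}}\,dXdX' .
\end{equation}

For $0\le\delta\le1/3$, convolution with $|\Phi|^{-\delta}$ maps $L^u$ to $L^{u'}$,
where $1/u=1-\delta/(2n)$. This is a case of Strichartz's argument \cite{St}, which
we recall. The entire family of distributions $(\Phi+i0)^z/\Gamma(z+n)$ consists of
bounded functions when $\operatorname{Re}z=0$. Their Fourier transforms are
$c_0c_1^z(\Phi-i0)^{-z-n}/\Gamma(-z)$ (see \cite[Chapter III]{GeS}), and these are
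bounded when $\operatorname{Re}z=-n$. Stein's interpolation theorem gives the bound
for $(\Phi+i0)^{-\delta}$. It remains to note that
$$
\operatorname{Re}\bigl(e^{i\pi\delta/2}(\Phi+i0)^{-\delta}\bigr)
=\cos(\pi\delta/2)|\Phi|^{-\delta}.
$$

Since $\eabs\Phi^{-1/3}\le|\Phi|^{-\delta}$, the right-hand side of \eqref{weight}
is at most $C\nm a{L^{2u}}^4$. As $\delta$ runs over $[0,1/3]$, the exponent $2u$
runs over $[2,12n/(6n-1)]$. This proves \eqref{test4}. The last assertion follows
in the same way as Theorem \ref{main}\,(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences for symbols in Lebesgue spaces}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now take $s=0$, so that nothing is assumed about the derivatives of the symbol.

\begin{prop}\label{cor1}
The calculi $\Op_Q$ have the following properties.
\begin{enumerate}
\item If $2\le p<4$ and $a\in L^p$, then for almost every $Q$ the operator
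$\Op_Q(a)$ belongs to $\I_q$ for all $q>p$.

\item If $4<p<\infty$, there are $q>p$ and $a\in L^p$ such that
$\Op_Q(a)\notin\I_q$ for almost every $Q$. For $n=1$ one may take $q=\infty$.

\item If $4/3\le q<p\le2$, $a\in\mathscr S'$, and $\Op_Q(a)\in\I_q$ for a set of
$Q$ of positive measure, then $a\in L^p$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\gamma_0=0$ on $[2,4]$, (1) and (3) follow from Theorem \ref{main}. For (2),
use Proposition \ref{counter} in case (a) with $k=1$. The condition \eqref{bad} is
then $(d+2)/p<1+(d-2)/q$.
\end{proof}

\begin{prop}\label{cor2}
Let $2\le p<\infty$.
\begin{enumerate}
\item If $p<4n/(n+1)$ and $a\in L^p$, then $\Op^w(a\circ G)\in\I_4$ for almost
every $G$.

\item If $p\le\sqrt{2n}$ and $a\in L^p$, then $\Op^w(a\circ G)$ and $\Op_Q(a)$ are
compact for almost every $G$ and $Q$.

\item If $p>4\sqrt n+1$, then for each of these two families there is an $a\in L^p$
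whose operator is unbounded for almost every value of the parameter.

\item If $p>2+1/n$, there is an $a\in L^p$ such that $\Op_t(a)$ is unbounded for
every $t\ne0,1$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Theorem \ref{main} with $\gamma_1(4)=2$. For (2), let
$u=\lceil\sqrt d\,\rceil$ and $q=2u$. Then $\gamma_0(q)\le\gamma_1(q)\le u(u-1)$. So
\eqref{cond} holds for $p\le\sqrt d$ as soon as $2u\sqrt d>d+u(u-1)$. This is the
true inequality $(u-\sqrt d)^2<u$.

For $s=0$ and $q=\infty$, the condition \eqref{bad} becomes $p>(2n+\nu)/k$. In
cases (a) and (b) we take $k=\lceil\sqrt n\,\rceil$, which gives (3). Case (c) gives
(4).
\end{proof}

\begin{rem}
For $\M_0$, the results leave open only the case of equality in \eqref{cond}. For the
other two families a gap remains. For $\M_1$, the critical $s$ for $H^p_s$ and $\I_p$
lies between $\max_kk(p-1-2k)/p$ and $\gamma_1(p)/p$. These numbers differ by a
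factor of two when $p$ is even and $4\le p\le2n+2$. For $\Op_t$, the critical $p$ for
boundedness at almost every $t$ lies between $2+2/(6n-1)$ and $2+1/n$.
\end{rem}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isotropic subspaces}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove the three facts which were used in the proof of Proposition
\ref{even}. Let $q=2r+2$, and on $H_0=\{z\in\rr q\,;\,\sum\ep_jz_j=0\}$ define
$$
\omega_0(z,z')=\sum_j\ep_jz_jz_j',\qquad
\omega_1(z,z')=\sum_{j<l}\ep_j\ep_l(z_jz_l'-z_lz_j').
$$
Both forms have the constant vectors as their radical. For $\omega_0$ this is clear.
For $\omega_1$, put $x_j=\ep_jz_j$. Then $z$ is in the radical exactly when
$\sum_{j<l}x_j-\sum_{j>l}x_j$ is independent of $l$, that is, when $x_l+x_{l+1}=0$
for all $l$. The same computation shows that $\omega_1$ has a radical of dimension at
most one on the vectors in $H_0$ which are supported in any given set of indices.

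Let $F$ be $H_0$ modulo the constants. It has dimension $2r$. On $F$, the form
$\omega_0$ has signature $(r,r)$, and $\omega_1$ is symplectic. We give $F$ a
Euclidean structure such that $\omega_\kappa(z,z')=\scal{Bz}{z'}$, where $B$ is
orthogonal and $B^2=(-1)^\kappa$.

Let $\G$ be the set of $\omega_\kappa$-isotropic subspaces of $H_0$ of dimension
$r+1$. They all contain the constants, so they correspond to the isotropic $r$-planes
in $F$. The orthogonal maps which commute with $B$ act transitively on the compact
manifold $\G$.

\begin{lemma}\label{stable}
For every $C$ there is a $C'$ with the following property. If
$z^1,\dots,z^d\in H_0$ and $|\omega_\kappa(z^\alpha,z^\beta)|\le C$ for all $\alpha$
and $\beta$, then all the $z^\alpha$ lie within distance $C'$ of a single
$\Lambda\in\G$.
\end{lemma}

\begin{proof}
We work in $F$ and use induction on $r$. Let $z^1$ be the longest of the vectors. We
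may suppose that it is large. If $\kappa=1$, it is isotropic. If $\kappa=0$, we make
it isotropic by rescaling its component in one eigenspace of $B$. This moves it by
$O(1/|z^1|)$, so the hypothesis persists with a larger constant.

Put $e=z^1/|z^1|$, and write $z^\alpha=s_\alpha e+t_\alpha Be+y^\alpha$, with
$y^\alpha$ in the $B$-invariant space $\{e,Be\}^\perp$. Then $s_\alpha=O(|z^1|)$ and
$t_\alpha=\omega_\kappa(e,z^\alpha)=O(1/|z^1|)$. It follows that
$\omega_\kappa(y^\alpha,y^\beta)=O(1)$. Apply the induction hypothesis to the
$y^\alpha$, and add the line through $e$.
\end{proof}

For $I\subset\{1,\dots,q\}$ with $r+1$ elements, let $\G_I$ be the set of
$\Lambda\in\G$ such that
$$
|z|\le C_0\max_{j\in I}|z_j|\qquad\text{for all }z\in\Lambda .
$$
We fix the constant $C_0$ by the next lemma.

\begin{lemma}\label{bases}
If $C_0$ is large enough, then every $\Lambda\in\G$ belongs to $\G_I\cap\G_{I'}$ for
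some partition $\{1,\dots,q\}=I\cup I'$.
\end{lemma}

\begin{proof}
By compactness, it suffices to split the $q$ coordinate functionals into two bases of
the dual of $\Lambda$. For $\kappa=0$, take the odd and the even indices.

For $\kappa=1$ we use the Rado-Horn theorem \cite{Hn,Ra}. It states that a finite
family of vectors is the union of two linearly independent subfamilies if every
subfamily $A$ has rank at least $\#A/2$. The vectors of $\Lambda$ which vanish on a
proper subset $A$ of the indices form an isotropic subspace of a space of dimension
$q-\#A-1$, whose radical has dimension at most one. Hence
$$
q/2-\operatorname{rank}A\le(q-\#A)/2,
$$
as required. For the full set of indices the condition is clear.
\end{proof}

Let $I=\{j_0,\dots,j_r\}$, and let $(\tau_{li})$ be an upper triangular $r\times r$
matrix with ones on the diagonal. If the coordinates in $I$ are independent on
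$\Lambda$, let $v_l(\Lambda)\in\Lambda$ be the vector whose coordinate is $0$ at $j_0$
and $\tau_{li}$ at $j_i$.

\begin{lemma}\label{net}
Let $L_1\ge\dots\ge L_r\ge1$. There is a subset of $\G_I$ with at most
$C\prod_lL_l^{r-l+\kappa}$ elements such that, for every $\Lambda\in\G_I$, some member
$\Lambda'$ satisfies
$$
|v_l(\Lambda)-v_l(\Lambda')|\le1/L_l,\qquad l=1,\dots,r .
$$
The constant $C$ depends only on $r$ and on a bound for $(\tau_{li})$.
\end{lemma}

\begin{proof}
Take a maximal $1$-separated subset of $\G_I$ for the distance
$\max_lL_l|v_l(\Lambda)-v_l(\Lambda')|$. It suffices to show that the open ball of
radius $1/2$ in $\G$ around any $\Lambda\in\G_I$ has invariant measure at least
$c\prod_lL_l^{-(r-l+\kappa)}$.

Identify $F$ with the vectors in $H_0$ which vanish at $j_0$, and regard $\Lambda$ as
an $r$-plane in $F$. The isotropic $r$-planes near $\Lambda$ are the graphs
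$\Lambda_T=\{z+BTz\,;\,z\in\Lambda\}$, where $T:\Lambda\to\Lambda$ is antisymmetric
for $\kappa=0$ and symmetric for $\kappa=1$. By homogeneity, the invariant measure is
uniformly comparable to $dT$ for small $T$.

Use the orthonormal basis of $\Lambda$ which the Gram-Schmidt process produces from
$v_1(\Lambda),\dots,v_r(\Lambda)$. Consider the $T$ with $|T_{lm}|\le c/L_l$ for
$l\le m$. They form a set of measure comparable to $\prod_lL_l^{-(r-l+\kappa)}$. Since
the $L_l$ decrease, they satisfy $Tv_l(\Lambda)=O(c/L_l)$. So $v_l(\Lambda)$ lies
within $O(c/L_l)$ of $\Lambda_T$. For small $c$, the coordinates in $I$ are still
uniformly independent on $\Lambda_T$. Hence
$v_l(\Lambda_T)-v_l(\Lambda)=O(c/L_l)$, and $\Lambda_T$ belongs to the ball.
\end{proof}

\end{document}
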